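\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newenvironment{pf}[1][Proof]{\par\smallskip\noindent{\it #1.} }{\hfill$\blacksquare$\par\medskip}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}

\begin{document}

\title{Less Noisy Broadcast Capacity within a Factor of Two\\ for Any Number of Receivers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Over a degraded broadcast channel, superposition coding achieves the capacity region for any number $k$ of receivers. Under the weaker orders of K\"orner and Marton, the known converses stop at three receivers (less noisy) and at two receivers (more capable). For general $k$, they locate the capacity region only within a factor linear in $k$. It is shown here that superposition coding achieves $0.55$ times the capacity region of every less noisy broadcast channel, whatever the number of receivers and the alphabet sizes. For more capable receivers, the largest factor that superposition coding can lose is shown to be of exact order $\sqrt{k}$. The capacity region is also found exactly for a new class of less noisy channels.\\
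For very noisy channels, as studied by Abbe and Zheng, receivers become quadratic forms and the comparison of an inner and an outer bound becomes the rearrangement of a double sum. This rearrangement is the local form of an inequality valid for all channels.
\end{abstract}

\section{Introduction}

A transmitter sends independent messages to $k$ receivers over a discrete memoryless broadcast channel with input $X$ and outputs $Y_1,\ldots,Y_k$. We are interested in the case where the receivers are ranked, from the strongest, $Y_1$, to the weakest, $Y_k$. The natural scheme is then superposition coding \cite{cover}: the codeword is built in layers, and each receiver decodes its own layer and those of the weaker receivers. Its rate region $\Sc$ has a single-letter description, and our goal is to compare it with the capacity region $\Cc$.

The answer depends on the meaning of the ranking. For degraded receivers, $\Sc=\Cc$ for every $k$, by the results of Bergmans \cite{berg} and Gallager \cite{gal}. K\"orner and Marton \cite{km} introduced the weaker {\it less noisy} and {\it more capable} orders. Equality holds for two less noisy receivers \cite{km} and for two more capable receivers \cite{eg}. More than thirty years later, Nair and Wang \cite{nw} proved it for three less noisy receivers, and for longer sequences that can be interleaved with a degraded one. Nair and Xia \cite{nx} showed that it fails for three more capable receivers. Finding the capacity region for four or more less noisy receivers, and for three or more more capable receivers, are open problems of the book of El Gamal and Kim \cite[Ch.~5]{ek}. Without any ranking, even Marton's inner bound for two receivers was recently shown to be suboptimal \cite{hll}.

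For a large number of receivers, these results say little. Serving three less noisy receivers at a time gives $\Cc\subseteq\lceil k/3\rceil\Sc$, and serving two more capable receivers at a time gives $\Cc\subseteq\lceil k/2\rceil\Sc$. Plain time division already guarantees a factor $k$. We know of no earlier bound, valid for all alphabets, that grows more slowly than linearly for either class.

We obtain one, and illustrate its key inequality in the local setting that Abbe and Zheng \cite{az} developed for universal decoding over compound channels. There one treats very noisy channels, for which divergences become squared norms. In our problem, the local picture offers two converses. The first subtracts receivers from one another; it is tight, but it has no global meaning. The second only adds receivers; it is lossy, but it can be lifted. We obtain the following results.
\begin{itemize}
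\item In our main result, we show that every less noisy broadcast channel satisfies $0.55\,\Cc\subseteq\Sc\subseteq\Cc$.
\item For more capable receivers, we show that $\Cc\subseteq23\sqrt{k}\,\Sc$, and that the order $\sqrt{k}$ cannot be improved.
\item We show that $\Sc=\Cc$ when a degraded sequence is placed on top of an interleavable one. For four less noisy receivers, it is thus enough that $Y_2$ be degraded with respect to $Y_1$.
\end{itemize}
The first two results settle how the loss of superposition coding scales with $k$ in both classes. They determine the capacity regions approximately, not exactly.

Several ingredients are borrowed. Local approximations were applied to broadcast problems in \cite{bz}, and the description of the less noisy order by quadratic forms is developed in \cite{mp}. Making a channel degraded by handing the weaker outputs to the stronger receivers is a classical device \cite{ol}, and channel enhancement gives approximate capacity results for fading channels in \cite{ty}. Rounding to a randomly shifted geometric grid is standard in the design of algorithms \cite{ckm}. The main new step is Lemma \ref{shift}, which pays for the outputs handed to the stronger receivers with other superposition codes for the original channel.

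We begin with the definitions and the known facts that we need.

\section{Ordering and Superposition}\label{form}

All alphabets are finite and logarithms are natural. A receiver is identified with its channel from $X$. We write $\bY=(Y_1,\ldots,Y_k)$, and $\Cc(\bY)$ for the capacity region with one private message per receiver. Only the marginal channels matter, so unless stated otherwise the outputs are conditionally independent given $X$. The $n$-fold memoryless extension, with input $X^n$, is denoted by $\bY^n$.

\begin{definition} {\bf Orders on Receivers}\\
$Z$ is degraded with respect to $Y$ if its channel is that of $Y$ followed by another channel. $Y$ is less noisy than $Z$, written $Y\succeq Z$, if $I(U;Y)\geq I(U;Z)$ whenever $U\to X\to(Y,Z)$. $Y$ is more capable than $Z$ if $I(X;Y)\geq I(X;Z)$ for every input distribution. The channel $\bY$ is called degraded, less noisy or more capable if each $Y_i$ is above $Y_{i+1}$ in the corresponding order.
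\end{definition}

We use the following notation.
\begin{itemize}
\item A {\it chain} of length $N$ is a sequence of finite random variables $U_1,\ldots,U_{N+1}$ such that each $U_{i+1}$ is a function of $U_i$, and $U_1$ is independent of the outputs given $X$. Its $i$th {\it layer} is the pair $(U_i,U_{i+1})$. For any $Y$ and $T$,
\begin{equation}\label{chain}
I(U_a;Y|U_{b+1},T)=\sum_{i=a}^b I(U_i;Y|U_{i+1},T).
\end{equation}
\item The {\it superposition region} $\Sc(\bY)$ is the closed convex hull of the following vectors $R\geq0$. Choose the receivers $i_1<\cdots<i_N$ to be served and a chain of length $N$. Give rate zero to the other receivers, and require
\begin{equation}\label{sup}
R_{i_a}+\cdots+R_{i_b}\leq I(U_a;Y_{i_a}|U_{b+1}),\qquad 1\leq a\leq b\leq N.
\end{equation}
The standard random coding argument gives $\Sc\subseteq\Cc$ \cite{ek}.
\item The {\it layer region} $\Lc(\bY)$ is the closure of the set of $R\geq0$ such that, for some chain of length $k$,
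$$R_i\leq I(U_i;Y_i|U_{i+1}),\qquad 1\leq i\leq k.$$
It is convex, since a time-sharing variable can be included in $U_{k+1}$. Repeating a variable creates an empty layer, so $\Sc\subseteq\Lc$. If $\bY$ is less noisy, \eqref{chain} gives the reverse inclusion, and $\Sc=\Lc$ is the region of \cite{km,nw}.
\item For $\lambda\geq0$, we put $F_{\bY}(\lambda)=\max_{R\in\Lc(\bY)}\lambda\cdot R$. A vector $R\geq0$ lies in $\Lc(\bY)$ if and only if $\lambda\cdot R\leq F_{\bY}(\lambda)$ for all $\lambda\geq0$.
\end{itemize}

Given a code with messages $M_1,\ldots,M_k$, take $U_i=(M_i,\ldots,M_k)$. Fano's inequality shows that, for any broadcast channel,
\begin{equation}\label{fano}
\Cc(\bY)\subseteq\mathrm{cl}\bigcup_{n\geq1}\frac1n\Lc(\bY^n).
\end{equation}
The next two lemmas, which we take from \cite{nw}, reduce the right side to a single letter in favorable cases. We include the short proofs for the forms used here.

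\begin{lemma}\label{repl}
Let $Y\succeq Z$ and $D\subseteq\{1,\ldots,n\}$. Let $Y_D,Z_D$ be the outputs at the times in $D$, and suppose that $(B,T)\to X^n\to(Y_D,Z_D)$. Then $H(B|T,Y_D)\leq H(B|T,Z_D)$.
\end{lemma}
\begin{pf}
Replace $Y_t$ by $Z_t$ for one $t\in D$ at a time. Given $T$ and the outputs at the other times of $D$, we still have $B\to X_t\to(Y_t,Z_t)$ with the same channels. Hence no replacement decreases the conditional entropy of $B$.
\end{pf}

\begin{definition} {\bf Interleavable Channel} \cite{nw}\\
$\bY$ is interleavable if there is a degraded channel $(V_1,\ldots,V_{k-1})$ with $Y_i\succeq V_i\succeq Y_{i+1}$ for $1\leq i<k$.
\end{definition}

Degraded channels are interleavable, with $V_i=Y_{i+1}$. So are less noisy channels with three receivers, with $V_1=V_2=Y_2$.

\begin{lemma}\label{inter}
If $\bY$ is interleavable, then $\Lc(\bY^n)\subseteq n\Lc(\bY)$ for all $n$.
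\end{lemma}
\begin{pf}
Let $V_0=X$ and let $V_k$ be constant. Realize the $V_i$ as a Markov chain and append to each the later ones, so that $V_{i+1}$ is a function of $V_i$. Given a chain $(U_i)$ for $X^n$, the variables $U_{i,t}=(U_i,V_{i-1}^{t-1})$ form a chain for $X_t$. Since $V_{i-1}\succeq Y_i\succeq V_i$, the chain rule and Lemma \ref{repl} give
\begin{equation}\label{two}
H(Y_i^n|U_{i+1})\leq\sum_t H(Y_{i,t}|U_{i+1,t}),\qquad H(Y_i^n|U_i)\geq\sum_t H(Y_{i,t}|U_{i,t}).
\end{equation}
Subtract, and use the convexity of $\Lc(\bY)$.
\end{pf}

We can now state the problem. The {\it loss} of superposition coding is
$$\Gamma(\bY)=\inf\{\gamma\geq1:\ \Cc(\bY)\subseteq\gamma\,\Sc(\bY)\}.$$
It equals $1$ for degraded channels. It equals $k$ when the input consists of $k$ bits and each receiver sees a different one. We would like to know where the less noisy and more capable classes lie between these extremes.

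\section{The Local Geometry of a Broadcast Channel}

As in \cite{az}, a {\it very noisy} receiver is a family of channels
$$W_\eps(y|x)=P(y)\big(1+\eps L(x,y)+O(\eps^2)\big),\qquad\sum_yP(y)L(x,y)=0,$$
where $P$ is a positive distribution and $\eps\to0$. To a receiver we attach the Gram matrix of its directions,
$$J(x,x')=\sum_yP(y)L(x,y)L(x',y).$$
To the $i$th layer of a chain we attach the covariance of the change in the posterior of $X$,
$$K_i=E[\Delta_i\Delta_i^T],\qquad\Delta_i=P_{X|U_i}-P_{X|U_{i+1}}.$$
The entries of $\Delta_i$ sum to zero, and we compare Gram matrices as quadratic forms on such vectors. Let $\langle K,J\rangle=\mathrm{tr}(KJ)$.

\begin{proposition}\label{local}
Uniformly over all chains,
$$I(U_i;Y|U_{i+1})=\frac{\eps^2}{2}\big(\langle K_i,J\rangle+O(\eps)\,\mathrm{tr}K_i\big).$$
\end{proposition}
\begin{pf}
The left side is $E\,D(p\|p')$, where $p$ and $p'$ are the laws of $Y$ given $U_i$ and given $U_{i+1}$. Taylor's formula gives $D(p\|p')=\frac12\sum_y(p(y)-p'(y))^2/\zeta_y$ with $\zeta_y$ between $p(y)$ and $p'(y)$. Thus $\zeta_y=P(y)(1+O(\eps))$. It remains to substitute
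$$p(y)-p'(y)=\eps P(y)\Big(\sum_x\Delta_i(x)L(x,y)+O(\eps)\|\Delta_i\|\Big).$$
\end{pf}

A rate is therefore an inner product between a layer and a receiver. Three facts complete the picture.
\begin{itemize}
\item If $Y\succeq Y'$ for all small $\eps$, then $J\geq J'$. This is seen by taking a fair bit whose two posteriors differ in a given direction. Conversely, if $J-J'$ is positive definite, then $Y\succeq Y'$ for all small $\eps$.
\item A pair of conditionally independent outputs $(Y,Y')$ has direction $L+L'$. The two terms are orthogonal, so its Gram matrix is $J+J'$.
\item Every nonnegative form $\sum_{l=1}^df_lf_l^T$ is a Gram matrix. Take $2d$ equally likely outputs $(l,\pm)$ and $L(x,(l,\pm))=\pm\sqrt d\,f_l(x)$.
\end{itemize}

\section{Superposition Coding for Ordered Receivers:\\ the Very Noisy Case}

Let the receivers be very noisy, with Gram matrices $J_1,\ldots,J_k$. By Proposition \ref{local},
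$$\frac{2}{\eps^2}F_{\bY}(\lambda)\longrightarrow F_0(\lambda):=\sup_{\text{chains}}\sum_i\lambda_i\langle K_i,J_i\rangle.$$
To bound $\Cc$, we look for a degraded channel that is better than $\bY$. There are two ways to build one.

\subsection{Subtracting Receivers}

\begin{proposition}\label{vnexact}
If $\bY$ is less noisy for all small $\eps$, then $\frac{2}{\eps^2}\max_{R\in\Cc}\lambda\cdot R\to F_0(\lambda)$ for every $\lambda\geq0$.
\end{proposition}
\begin{pf}
The lower bound follows from $\Lc=\Sc\subseteq\Cc$. For the upper bound, fix $\delta>0$ and put $J_{k+1}=-\delta\,\mathrm{Id}$. Each $J_i-J_{i+1}$ is nonnegative, hence is the Gram matrix of a very noisy receiver $Q_i$. The receivers $Y_i'=(Q_i,\ldots,Q_k)$ form a degraded channel with Gram matrices $J_i+\delta\,\mathrm{Id}$, so $Y_i'\succeq Y_i$ for small $\eps$. Lemmas \ref{repl} and \ref{inter} give $\Lc(\bY^n)\subseteq\Lc(\bY'^n)\subseteq n\Lc(\bY')$. By \eqref{fano} and $\mathrm{tr}K_i\leq2$, the upper limit is at most $F_0(\lambda)+2\delta\sum_i\lambda_i$. Let $\delta\to0$.
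\end{pf}

Superposition coding is thus locally optimal for every $k$. This proof cannot be lifted. An exact decomposition of $Y_i$ into $Y_{i+1}$ and a remainder $Q_i$ would make $Y_{i+1}$ degraded with respect to $Y_i$.

\subsection{Adding Receivers}

Addition makes sense for all channels. The receivers
$$\bar Y_i=(Y_i,\ldots,Y_k)$$
form a degraded channel $\bar\bY$, with Gram matrices $J_i+\cdots+J_k$. For identical receivers and equal weights, the resulting outer bound is too large by a factor $k$. It is much better when the weights are spread out.

\begin{proposition}\label{vnshift}
Let $q>1$ and $\lambda_{i+1}\geq q\lambda_i$ for all $i$. For every chain,
$$\sum_i\lambda_i\langle K_i,J_i+\cdots+J_k\rangle\leq\frac{F_0(\lambda)}{1-1/q}.$$
\end{proposition}
\begin{pf}
Sum along diagonals:
$$\sum_{i\leq j}\lambda_i\langle K_i,J_j\rangle\leq\sum_{d\geq0}q^{-d}\sum_{i\leq k-d}\lambda_{i+d}\langle K_i,J_{i+d}\rangle.$$
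The inner sum is the value of the chain $(U_{\max(j-d,1)})_j$, which gives layer $i$ to receiver $i+d$. It is therefore at most $F_0(\lambda)$.
\end{pf}

In words, if a weak output helps a strong receiver to decode a layer, then that layer could have been given to the weak receiver, at a higher weight. The proof uses only the additivity of Gram matrices and the freedom to shift a chain. Globally, additivity becomes the chain rule, which conditions each term on the weaker outputs. The lifting consists in absorbing these outputs into the shifted chain.

\section{Superposition Coding for Ordered Receivers:\\ the General Case}

\subsection{The Results}

From now on the channels need not be very noisy. The first result does not even require an order on the receivers.

\begin{proposition}\label{lac}
Let $\bY$ be any broadcast channel and let $q>1$. If $R\in\Cc$ and $R_{i+1}\leq R_i/q^2$ for all $i$, then
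$$(1-q^{-1})^2(1-q^{-2})\,R\in\Sc.$$
\end{proposition}

\begin{proposition}\label{exact}
Suppose that, for some $h$, the channel $(Y_1,\ldots,Y_h)$ is degraded and $(Y_h,\ldots,Y_k)$ is interleavable. Then $\Cc=\Sc$.
\end{proposition}

The case $h=1$ is the theorem of \cite{nw}. We now come to our main result.

\begin{theorem}\label{main}
For every $k$, every less noisy broadcast channel with $k$ receivers, and every $q>1$,
$$\Gamma(\bY)\leq\frac{\log q}{(1-q^{-1})(1-q^{-2})}.$$
With $q=12/5$, this gives $\Gamma(\bY)<1.817$, and therefore $0.55\,\Cc\subseteq\Sc\subseteq\Cc$.
\end{theorem}

\begin{theorem}\label{mc}
For every $k\geq2$, the supremum of $\Gamma(\bY)$ over more capable broadcast channels with $k$ receivers lies between $\sqrt k/17$ and $23\sqrt k$.
\end{theorem}

\subsection{Proofs: from Local Sums to Global Chain Rules}

We first lift the shifting of a chain.

\begin{lemma}\label{shift}
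Let $\bY$ be any broadcast channel. Let $B_1\supseteq\cdots\supseteq B_k$ satisfy $B_j\subseteq\{j+1,\ldots,k\}$, and put $T_j=(Y_l)_{l\in B_j}$. Let $(U_i)$ be a chain of any length $N$, and let $\pi$ be a nondecreasing map from a set $D\subseteq\{1,\ldots,N\}$ to $\{1,\ldots,k\}$. Then, for all $\lambda\geq0$,
$$\sum_{i\in D}\lambda_{\pi(i)}\,I(U_i;Y_{\pi(i)}|U_{i+1},T_{\pi(i)})\leq F_{\bY}(\lambda).$$
\end{lemma}
\begin{pf}
Draw a second set of outputs $\bY'$ from the same input, conditionally independent of $(U_1,\bY)$ given $X$. Put $T_j'=(Y_l')_{l\in B_j}$ and $T_0'=T_1'$. For $1\leq j\leq k+1$, let $a_j$ be the least $i\in D$ with $\pi(i)\geq j$, or $N+1$ if there is none. The $a_j$ are nondecreasing and the $B_j$ are nested, so
$$\widetilde U_j=(U_{a_j},T'_{j-1}),\qquad 1\leq j\leq k+1,$$
is a chain for $\bY$. Since $j\notin B_j$, the triples $(U_1,T_j',Y_j)$ and $(U_1,T_j,Y_j)$ have the same law. With \eqref{chain}, this gives
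$$I(\widetilde U_j;Y_j|\widetilde U_{j+1})\geq I(U_{a_j};Y_j|U_{a_{j+1}},T_j')=\sum_{a_j\leq i<a_{j+1}}I(U_i;Y_j|U_{i+1},T_j).$$
Every $i$ with $\pi(i)=j$ appears in the last sum. Multiply by $\lambda_j$ and sum over $j$.
\end{pf}

Proposition \ref{vnshift} now lifts line by line. The additivity of Gram matrices is replaced by
$$I(U_i;\bar Y_i|U_{i+1})=\sum_{j\geq i}I(U_i;Y_j|U_{i+1},Y_{j+1},\ldots,Y_k).$$
The diagonal $j=i+d$ is bounded by Lemma \ref{shift}, with $\pi(i)=i+d$ and $B_j=\{j+1,\ldots,k\}$. Hence $F_{\bar\bY}(\lambda)\leq F_{\bY}(\lambda)/(1-1/q)$ whenever $\lambda_{i+1}\geq q\lambda_i$. Moreover $\Lc(\bY^n)\subseteq\Lc(\bar\bY^n)\subseteq n\Lc(\bar\bY)$ by Lemma \ref{inter}. By \eqref{fano}, every broadcast channel therefore satisfies
\begin{equation}\label{spread}
\max_{R\in\Cc}\lambda\cdot R\leq\frac{F_{\bY}(\lambda)}{1-1/q}\qquad\text{if }\lambda_{i+1}\geq q\lambda_i\text{ for all }i.
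\end{equation}

\begin{pf}[Proof of Proposition \ref{lac}]
Fix any $\lambda\geq0$. Let $A$ be the set of indices $i$ such that $\lambda_iq^{-i}\geq\lambda_jq^{-j}$ for all $j<i$. Note that $1\in A$. If $i\notin A$ and $j$ is the last element of $A$ before $i$, then $\lambda_i\leq q^{i-j}\lambda_j$, and so $\lambda_iR_i\leq q^{-(i-j)}\lambda_jR_j$. Consequently
$$\lambda\cdot R\leq\frac1{1-1/q}\sum_{j\in A}\lambda_jR_j\leq\frac{F_{\bY}(\lambda)}{(1-1/q)^2}.$$
The second inequality is \eqref{spread} for the receivers in $A$, whose consecutive weights grow by a factor at least $q$. We also used that deleting receivers does not increase $F$.

Thus $r=(1-1/q)^2R$ lies in $\Lc$. For any $\theta\in(0,1)$, there is then a chain with $\theta r_a\leq I(U_a;Y_a|U_{a+1})$ for all $a$. For $a\leq b$,
$$\theta(1-q^{-2})(r_a+\cdots+r_b)\leq\theta r_a\leq I(U_a;Y_a|U_{b+1}),$$
which is \eqref{sup}. Let $\theta\to1$.
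\end{pf}

For less noisy receivers, it is enough to add every other output, starting at least two steps down. This replaces $q$ by $q^2$ in \eqref{spread}.

\begin{lemma}\label{geo}
Let $\bZ=(Z_1,\ldots,Z_N)$ be less noisy, let $q>1$, and let $t_{m+1}=qt_m>0$. Then, for all $n$,
$$F_{\bZ^n}(t)\leq\frac{n\,F_{\bZ}(t)}{1-q^{-2}}.$$
\end{lemma}
\begin{pf}
Let $E_j=(Z_l:\ j\leq l\leq N,\ l\text{ even})$ and $\widetilde Z_i=(Z_i,E_{i+2})$. We claim that $\widetilde\bZ$ is interleaved by the degraded sequence $V_i=E_i$. Appending the same conditionally independent output to two receivers preserves $\succeq$, as is seen by conditioning on that output. Let $1\leq i<N$.
\begin{itemize}
\item If $i$ is even, then $\widetilde Z_i=E_i=(Z_i,E_{i+2})\succeq(Z_{i+1},E_{i+3})=\widetilde Z_{i+1}$.
\item If $i$ is odd, then $\widetilde Z_i=(Z_i,E_{i+3})\succeq(Z_{i+1},E_{i+3})=E_i=\widetilde Z_{i+1}$.
\end{itemize}
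This proves the claim, and Lemma \ref{inter} gives $F_{\bZ^n}(t)\leq F_{\widetilde\bZ^n}(t)\leq nF_{\widetilde\bZ}(t)$.

For any single-letter chain,
$$I(U_i;\widetilde Z_i|U_{i+1})=I(U_i;Z_i|U_{i+1},E_{i+2})+\sum_{\substack{i+2\leq j\leq N\\ j\text{ even}}}I(U_i;Z_j|U_{i+1},E_{j+2}).$$
Put $\pi_0(i)=i$ and $\pi_d(i)=2\lceil i/2\rceil+2d$ for $d\geq1$, each defined where its value is at most $N$. These maps are nondecreasing. The indices $j$ in the last sum are exactly the $\pi_d(i)$ with $d\geq1$, and $t_i\leq q^{-2d}t_{\pi_d(i)}$ for all $d\geq0$. Hence
$$\sum_it_iI(U_i;\widetilde Z_i|U_{i+1})\leq\sum_{d\geq0}q^{-2d}\sum_it_{\pi_d(i)}\,I(U_i;Z_{\pi_d(i)}|U_{i+1},E_{\pi_d(i)+2}).$$
By Lemma \ref{shift} with $T_j=E_{j+2}$, each inner sum is at most $F_{\bZ}(t)$.
\end{pf}

It remains to treat weights that are not spread out. Here the less noisy order allows a group of receivers with comparable weights to be represented by its strongest member.

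\begin{pf}[Proof of Theorem \ref{main}]
By \eqref{fano}, it suffices to consider a vector $R\geq0$ with
$$nR_j\leq I(U_j;Y_j^n|U_{j+1}),\qquad1\leq j\leq k,$$
for some $n$ and some chain for $X^n$. Fix $\lambda\geq0$ with $\lambda\neq0$. For $s>0$, let $i(s)$ be the least index with $\lambda_i\geq s$, or $k+1$ if there is none. The function $i(s)$ is nondecreasing. Put $\sigma(s)=\sum_{j\geq i(s)}R_j$. Then
\begin{equation}\label{grid}
\lambda\cdot R=\int_0^\infty\sum_{j:\lambda_j\geq s}R_j\,ds\leq\int_0^\infty\sigma(s)\,ds=\log q\int_0^1\sum_{l\in\mathbb Z}q^{l+u}\sigma(q^{l+u})\,du.
\end{equation}

Fix $u$ and $N$. Let $t_1<\cdots<t_N$ be the $N$ largest points of the grid $\{q^{l+u}\}$ that do not exceed $\max_j\lambda_j$. Let $t_{N+1}=qt_N$ and $i_m=i(t_m)$, so that $i_{N+1}=k+1$ and $\sigma(t_{N+1})=0$. Let $Z_m$ be a receiver with the channel of $Y_{i_m}$, for $1\leq m\leq N$. The same channel may occur several times, and $\bZ$ is less noisy.

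We have $Z_m\succeq Y_j$ for $j\geq i_m$. Lemma \ref{repl} and \eqref{chain} thus give
$$n\big(\sigma(t_m)-\sigma(t_{m+1})\big)\leq\sum_{i_m\leq j<i_{m+1}}I(U_j;Z_m^n|U_{j+1})=I(U_{i_m};Z_m^n|U_{i_{m+1}}).$$
Since $(U_{i_m})_m$ is a chain, summation by parts and Lemma \ref{geo} yield
$$(1-q^{-1})\sum_{m=1}^Nt_m\sigma(t_m)\leq\sum_{m=1}^Nt_m\big(\sigma(t_m)-\sigma(t_{m+1})\big)\leq\frac{F_{\bZ}(t)}{1-q^{-2}}.$$
Next, $t_m\leq\lambda_{i_m}$. Lemma \ref{shift}, with $\pi(m)=i_m$ and all $B_j$ empty, shows that $F_{\bZ}(t)\leq F_{\bY}(\lambda)$. Letting $N\to\infty$, we obtain a bound on the sum over $l$ in \eqref{grid} that holds for every $u$. Hence
$$\lambda\cdot R\leq\frac{\log q}{(1-q^{-1})(1-q^{-2})}\,F_{\bY}(\lambda).$$
This holds for all $\lambda\geq0$, and $\Lc=\Sc$, so the bound on $\Gamma$ follows. For $q=12/5$ the factor is $\frac{1728}{833}\log\frac{12}5<1.817<1/0.55$.
\end{pf}

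\begin{pf}[Proof of Theorem \ref{mc}]
{\it Upper bound.} Let $R\in\Cc$, and let $C_i$ be the point-to-point capacity of $Y_i$. We first recall the sum rate bound (cf.\ \cite{nx})
\begin{equation}\label{sum}
R_i+\cdots+R_k\leq C_i.
\end{equation}
If $O$ denotes outputs at times other than $t$, then $I(X^n;O,Y_t)=I(X^n;O)+I(X_t;Y_t|O)$. Replacing one output at a time shows that $Y_i^n$ is more capable than $Y_{i+1}^n$. For a reliable code, let $\Phi_i=I(X^n;Y_i^n|M_1,\ldots,M_{i-1})$ and $\Phi_{k+1}=0$. Then
$$\Phi_i=I(M_i;Y_i^n|M_1,\ldots,M_{i-1})+I(X^n;Y_i^n|M_1,\ldots,M_i)\geq nR_i-o(n)+\Phi_{i+1}.$$
Since $\Phi_i\leq nC_i$, \eqref{sum} follows.

Call $i$ {\it light} if $R_i\leq C_i/\sqrt k$, and {\it heavy} otherwise. Time division puts $(C_1,\ldots,C_k)/k$ in $\Sc$, so the light part of $R$ lies in $\sqrt k\,\Sc$.

For a heavy $i$, let $n_i$ be the number of $j>i$ with $R_j>R_i/4$. By \eqref{sum}, $R_i(1+n_i/4)\leq C_i<\sqrt k\,R_i$, so $n_i+1<4\sqrt k$. Color the heavy indices greedily from $k$ down to $1$, giving $i$ a color not used on these $n_i$ indices. At most $4\sqrt k$ colors are needed. Within one color, each rate is at most a quarter of the preceding one. Proposition \ref{lac} with $q=2$, applied to the receivers of that color, puts their part of $R$ in $\frac{16}3\Sc$. By convexity,
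$$R\in\Big(1+\frac{64}3\Big)\sqrt k\,\Sc\subseteq23\sqrt k\,\Sc.$$

{\it Lower bound.} Let $G=\lceil\sqrt k\rceil\geq2$, and
$$\alpha_i=\frac1{2G}\Big(1-\frac1G\Big)^i,\qquad\beta_i=2(G-1)\alpha_i.$$
Then $\alpha_i+\beta_i\leq1$ and $\beta_i-\beta_{i+1}=2\alpha_{i+1}$. The input is a vector $X=(X(1),\ldots,X(k))\in\mathbb F_2^k$. Let $\Pi=(\xi,\xi\cdot X)$, where $\xi$ is uniform on $\mathbb F_2^k$ and drawn by the channel. Receiver $i$ sees $X(i)$ with probability $\alpha_i$, sees $\Pi$ with probability $\beta_i$, and sees an erasure otherwise. It knows which case occurred.

Let $e_j$ be the $j$th unit vector. Since $X(j)=\xi\cdot X+(\xi+e_j)\cdot X$, subadditivity of entropy, averaged over $\xi$, gives $H(X(j))\leq2I(X;\Pi)$. Therefore
$$I(X;Y_i)-I(X;Y_{i+1})\geq2\alpha_{i+1}I(X;\Pi)-\alpha_{i+1}H(X(i+1))\geq0,$$
and the channel is more capable. A separate erasure code on each coordinate achieves $R_i=\alpha_i\log2$. For this vector, $\sum_iR_i/\alpha_i=k\log2$.

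Now let $R$ satisfy \eqref{sup}. Split $\{1,\ldots,k\}$ into at most $G$ intervals of at most $G$ indices. Within an interval, the $\alpha_i$ vary by a factor at most $(1-1/G)^{-(G-1)}\leq e$. If the served receivers of an interval are $i_a,\ldots,i_b$, then
$$\sum_{l=a}^b\frac{R_{i_l}}{\alpha_{i_l}}\leq\frac e{\alpha_{i_a}}I(U_a;Y_{i_a}|U_{b+1})\leq e\big(\log2+2G\,I(U_a;\Pi|U_{b+1})\big).$$
Different intervals use disjoint layers. By \eqref{chain}, the terms $I(U_a;\Pi|U_{b+1})$ add up to at most $\log2$. Hence $\sum_iR_i/\alpha_i\leq3eG\log2$, and this linear inequality extends to all of $\Sc$. It follows that $\Gamma\geq k/(3eG)\geq\sqrt k/(6e)>\sqrt k/17$.
\end{pf}

The last proof combines the past of one receiver with the future of another, as in the two-receiver converses of \cite{ck,eg}.

\begin{pf}[Proof of Proposition \ref{exact}]
The channel is less noisy, so $\Sc=\Lc$. Let $V_h,\ldots,V_{k-1}$ interleave $Y_h,\ldots,Y_k$, and let $V_k$ be constant. As in Lemma \ref{inter}, we may assume that $V_{i+1}$ is a function of $V_i$, and that $Y_{j+1}$ is a function of $Y_j$ for $j<h$. By \eqref{fano}, it suffices to consider $R$ with $nR_i\leq I(U_i;Y_i^n|U_{i+1})$ for a chain for $X^n$. Define a chain for $X_t$ by
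$$U_{i,t}=\begin{cases}(U_i,\,V_h^{t-1},\,Y_{i,t+1}^n),&i\leq h,\\(U_i,\,V_{i-1}^{t-1}),&i>h.\end{cases}$$
Let $R_i'=\frac1n\sum_tI(U_{i,t};Y_{i,t}|U_{i+1,t})$. For $i>h$, \eqref{two} applies and gives $R_i\leq R_i'$. For $i\leq h$,
\begin{equation}\label{tele}
\sum_{j=i}^hI(U_j;Y_j^n|U_{j+1})=H(Y_h^n|U_{h+1})+\sum_{j=i+1}^hH(Y_{j-1}^n|Y_j^n,U_j)-H(Y_i^n|U_i).
\end{equation}
The three kinds of terms satisfy
\begin{align*}
H(Y_h^n|U_{h+1})&\leq\sum_tH(Y_{h,t}|U_{h+1,t}),\\
H(Y_{j-1}^n|Y_j^n,U_j)&\leq\sum_tH(Y_{j-1,t}|Y_j^n,U_j)\leq\sum_tH(Y_{j-1,t}|Y_{j,t},U_{j,t}),\\
H(Y_i^n|U_i)&=\sum_tH(Y_{i,t}|U_i,Y_{i,t+1}^n)\geq\sum_tH(Y_{i,t}|U_{i,t}).
\end{align*}
In the first two lines, Lemma \ref{repl} replaces $Y_h^{t-1}$ and $Y_j^{t-1}$ by $V_h^{t-1}$. The identity \eqref{tele} also holds for each single-letter chain. We conclude that $\sum_{j\geq i}R_j\leq\sum_{j\geq i}R_j'$ for every $i$.

Given $\lambda\geq0$, let $\pi(j)$ be the first index at which $\max_{l\leq j}\lambda_l$ is attained. Both $\pi(j)$ and $\lambda_{\pi(j)}$ are nondecreasing in $j$, so
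$$\lambda\cdot R\leq\sum_j\lambda_{\pi(j)}R_j\leq\sum_j\lambda_{\pi(j)}R_j'\leq F_{\bY}(\lambda).$$
The last step uses $Y_{\pi(j)}\succeq Y_j$ and, for each $t$, Lemma \ref{shift} with all $B_j$ empty. Hence $R\in\Lc$.
\end{pf}

\subsection{Discussions}

The proofs separate two difficulties. The first is the interaction between receivers at very different scales. Lemma \ref{shift} controls it for every broadcast channel, and the factor in Proposition \ref{lac} tends to $1$ as the scales separate, uniformly in $k$.

The second is the presence of many receivers at the same scale, and this is where the two orders differ. A less noisy receiver can take over the layers of any weaker one, so a whole scale collapses to one receiver at a constant cost. A more capable receiver need not be able to do so. In the example of Theorem \ref{mc}, the random parity $\Pi$ is enough to rank the receivers, but it carries one bit in total over all the layers. With $\sqrt k$ scales of $\sqrt k$ receivers each, superposition coding must give up either most scales or most receivers of each scale.

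We have not determined the best constant in Theorem \ref{main}. Nor do our results give the exact capacity region of a less noisy channel outside the class of Proposition \ref{exact}.

\section{Conclusion}

The capacity region of a less noisy broadcast channel lies between the superposition region and $1.817$ times that region, for any number of receivers. For more capable receivers, the worst loss of superposition coding is of order $\sqrt k$. Both upper bounds rest on one inequality. In the very noisy limit it is a summation along the diagonals of an array of inner products, and it remains true globally once copies of the weaker outputs are placed in the auxiliary variables.

\end{document}
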